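\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\spn}{span}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Braided tensor categories of type $BCD$]
{A short proof of the classification of braided tensor categories of type $BCD$}
\author{Claude}
\date{Autonomous unpublished manuscript}
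\keywords{tensor category, braid group, tangle, Kauffman polynomial}

\begin{abstract}
Tuba and Wenzl showed that a semisimple braided tensor category with the
tensor product rules of $O(N)$, $Sp(N)$, $O(\infty)$ or an associated fusion
category is determined by the eigenvalues of one braiding morphism, together
with a dimension in the degenerate cases. We give a short proof. The central
step is that all morphisms between tensor powers of the generating object $X$
come from tangles. We deduce this from an action of the braid group $B_{2n}$
on $\End(X^{\ot n})$ and two elementary properties of Young diagrams. The
argument does not involve the eigenvalues and is the same for all types.
\end{abstract}

\maketitle

\section{Introduction}

Quantum groups, loop groups and link invariants all produce braided tensor
categories whose tensor product rules are those of a classical group, or a
truncation of them. To recognize when two such constructions agree, one would
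like to know all categories with the given rules. For $SU(N)$ they were found
by Kazhdan and Wenzl \cite{KW}, and for the orthogonal and symplectic groups
by Tuba and Wenzl \cite{TW}. The purpose of this paper is to give a much
shorter proof of the second result.

That result, \cite[Theorem 9.4]{TW}, runs as follows. Let $X$ be the object
playing the role of the vector representation. The eigenvalues of $c_{X,X}$
can be written as $q,-q^{-1},r^{-1}$, possibly after division by $i$. They
determine the category, except that for $q=\pm1$ one also needs the value
$d(X)$ of a closed loop. The relations between $q$ and $r$ then decide whether
the category is a fusion category or has the rules of $O(N)$, $Sp(N)$ or
$O(\infty)$.

It is well known that $c_{X,X}$ satisfies a Kauffman skein relation, so that
the category receives a functor from a skein category of tangles; see
\cite{TW} and the account by Morrison, Peters and Snyder \cite{MPS}. The
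difficulty is to prove that this functor is full. Tuba and Wenzl do so by
first finding the parameters. This takes the structure theory of the
Birman--Murakami--Wenzl (BMW) algebras, the weights of their Markov traces, and
a study of antisymmetrizers at values where the algebras are not semisimple.
Fullness then follows by comparing dimensions. The later classifications for
$SO(N)$ by Copeland \cite{Co} and for $G_2$ by Martirosyan and Wenzl \cite{MW}
work with the matrices of the braid generators in path bases.

We prove fullness first, knowing nothing about the parameters. The algebra
$\End(X^{\ot n})$ is isomorphic as a vector space to $\Hom(\one,X^{\ot 2n})$,
so $B_{2n}$ acts on it. Suppose that one of its new simple modules had a
proper nonzero subspace stable under $\End(X^{\ot(n-1)})$ and $B_n$. The
stabilizer of this subspace is a block triangular subalgebra, and the tensor
product rules force it to be invariant under $B_{2n}$. But $B_{2n}$ contains a
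braid which interchanges the two off-diagonal blocks. This contradiction
replaces the analysis of BMW algebras in Sections 7 and 8 of \cite{TW}. The
idea of obtaining a contradiction by braiding two groups of strands past each
other occurs, in special situations, in the proofs of
\cite[Lemmas 6.1 and 8.4]{TW}.

Given fullness, uniqueness follows from the standard argument with negligible
morphisms (cf.\ \cite{TuW,MPS}), so there is no need to reconstruct a category
from its endomorphism algebras. As in \cite{TW}, the construction of the
examples is quoted from earlier work; the statement is Theorem \ref{exist}.
The representation theory of BMW algebras enters only through that theorem,
which is used neither for fullness, nor for uniqueness, nor to rule out values
of the parameters.

The paper is organized as follows. Section \ref{defs} fixes the notation, and
Section \ref{ident} contains the argument just sketched. In Section
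\ref{recon} we recover the category from its link invariant. Section
\ref{restr} excludes the impossible parameters, and the classification is
assembled in the last section.

\section{Definitions and notation}\label{defs}

General references are \cite{JS,Ks}. All categories and functors are
$\C$-linear, and monoidal categories are taken to be strict. Semisimple means
that every object is a finite direct sum of simple objects, each with
endomorphism ring $\C$. No ribbon structure is assumed.

\subsection{Combinatorial data}\label{comb}
Let $\la_i$ and $\la_i'$ be the lengths of the $i$-th row and the $i$-th column
of a Young diagram $\la$, and let $|\la|$, its \emph{size}, be the number of
boxes. For positive integers $N$ and $M$, impose at most one condition from each
of the following two lines:
\[
\begin{array}{lll}
\text{columns:}\quad & \la_1'+\la_2'\le N \ \text{ (orthogonal)},\quad
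 & \la_1'\le N\ \text{ (symplectic)};\\
\text{rows:} & \la_1+\la_2\le M\ \text{ (orthogonal)},
 & \la_1\le M\ \text{ (symplectic)}.
\end{array}
\]
The diagrams which satisfy the chosen conditions are the vertices of a
\emph{labeling graph} $\La$, two of them being neighbors if they differ by one
box. If two orthogonal conditions with $N,M\ge3$ are imposed, we also admit the
graph with one further vertex $\omega$, of size $M+N-2$, whose only neighbor is
the hook $[M-1,1^{N-2}]$. The neighbors of $\nu$ of size $|\nu|-1$ are called
its \emph{predecessors}.

\begin{defn}
A semisimple rigid braided category $\Ca$ is of \emph{orthogonal or symplectic
type} if its simple objects $X_\la$ are indexed by a labeling graph $\La$, with
$X_\emptyset=\one$, in such a way that $X=X_{[1]}$ satisfies
\begin{equation}\label{rule}
X_\la\ot X\cong\bigoplus_{\mu\text{ a neighbor of }\la}X_\mu .
\end{equation}
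\end{defn}

With no condition we have the rules of $O(\infty)$. One condition gives those
of $O(N)$ or $Sp(N)$, up to transposing the diagrams, and two conditions give
the fusion categories. Nothing beyond \eqref{rule} is assumed about the
Grothendieck semiring. From now on $\Ca$ is such a category. As in the proof of
\cite[Theorem 9.3]{TW}, equivalences are understood to preserve the isomorphism
class of $X$.

\smallskip
\emph{Remark.} The vertex $\omega$ is not listed in \cite[Section 6.2]{TW}, but
the orthogonal fusion categories do contain it, as the invertible object
$X_{[M]}\ot X_{[1^N]}$. For instance, only seven diagrams satisfy the
conditions for $N=M=3$. The corresponding category has eight simple objects,
its rules being those of the product of $\Z/2$ with the integer spin part of
$SU(2)$ at level $6$. We admit both graphs so as to cover either reading of the
hypothesis.

\begin{lemma}\label{young}
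\
\begin{enumerate}
\item Two distinct vertices are predecessors of at most one common vertex.
\item A vertex of size at least $3$ is determined by its set of predecessors.
\item An isomorphism between two labeling graphs which is the identity on the
vertices of size at most $2$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
A diagram is the union of any two of its predecessors. A diagram with a single
predecessor is a rectangle, and only $[1]$ precedes two rectangles. If $\omega$
is present, its predecessor precedes nothing else in $\La$. This proves (a) and
(b). It also proves (c), by induction on the size, unless $\omega$ is matched
with a rectangle. That would require $N=M=3$ and the rectangle $[2,2]$. But
then $\omega$ is the only vertex of size $4$ in its graph, whereas a labeling
graph containing $[1^3]$ and $[2,2]$ also contains $[2,1^2]$.
\end{proof}

\subsection{Tensor powers}
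Let $E_n=\End(X^{\ot n})$, with unit $\id_n$ or just $1$. We embed $E_{n-1}$ in
$E_n$ by $a\mapsto a\ot1$. For $f\in E_2$, we write $f_i$ for $f$ acting on the
factors $i$ and $i+1$ of a tensor power. We put $c=c_{X,X}$.

By \eqref{rule}, $X_\la$ occurs in $X^{\ot n}$ if and only if $n-|\la|$ is even
and nonnegative. In particular $\Ca$ is graded by the parity of $|\la|$. For
$|\nu|=n$, let $V_\nu=\Hom(X_\nu,X^{\ot n})$. This is a simple $E_n$-module,
and we denote its central idempotent by $z_\nu\in E_n$. For $n\ge2$ we have
\begin{equation}\label{decomp}
E_n=I_n\oplus\bigoplus_{|\nu|=n}\End(V_\nu),\qquad
V_\nu=\bigoplus_{\la\text{ a predecessor of }\nu}z_\la V_\nu .
\end{equation}
Here the ideal $I_n$ is spanned by the morphisms which factor through
$X^{\ot(n-2)}$, and $z_\la V_\nu\cong V_\la$ as an $E_{n-1}$-module.

\subsection{Rigidity}
Since $\one$ occurs in $X^{\ot2}$, the object $X$ is its own dual. So there are
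morphisms $\iota:\one\to X^{\ot2}$ and $\pi:X^{\ot2}\to\one$ with
\begin{equation}\label{zigzag}
(1\ot\pi)(\iota\ot1)=1=(\pi\ot1)(1\ot\iota),
\end{equation}
unique up to rescaling by reciprocal factors. Put $e=\iota\pi$ and
$d=d(X)=\pi\iota$. We have $d\neq0$, because $\iota$ and $\pi$ are nonzero and
$\one$ has multiplicity one in $X^{\ot2}$.

By Frobenius reciprocity, the morphisms from $X^{\ot(n-2)}$ to $X^{\ot n}$ and
back are those of the form $a(\id_{n-2}\ot\iota)$ and $(\id_{n-2}\ot\pi)b$ with
$a,b\in E_{n-1}$. This gives the description familiar from Jones' basic
construction,
\begin{equation}\label{basic}
I_n=\spn\{ae_{n-1}b\mid a,b\in E_{n-1}\}.
\end{equation}
Naturality of the braiding gives
\begin{equation}\label{slide}
c_2c_1(1\ot\iota)=\iota\ot1,\qquad c_1c_2(\iota\ot1)=1\ot\iota .
\end{equation}
The \emph{rotation} $\rho(f)=(\pi\ot\id_2)f_2(\id_2\ot\iota)$ is a linear
bijection of $E_2$. By \eqref{zigzag} it is characterized by
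\begin{equation}\label{rot}
f_1(1\ot\iota)=\rho(f)_2(\iota\ot1).
\end{equation}
Hence $\rho$ interchanges $1$ with $e$, and $c$ with $c^{-1}$. Observe that
$d$, $e$ and $\rho$ do not depend on the braiding.

Let $\iota^{(n)}:\one\to X^{\ot2n}$ consist of $n$ nested copies of $\iota$. The
formula
\begin{equation}\label{hat}
\hat f=(f\ot\id_n)\iota^{(n)}=(\id_n\ot f^*)\iota^{(n)}
\end{equation}
defines a linear bijection $f\mapsto\hat f$ from $E_n$ to
$\Hom(\one,X^{\ot2n})$, as well as the dual morphism $f^*\in E_n$. If $p$ is an
idempotent, the image of $p^*$ is dual to the image of $p$. We have
$(f\ot g)^*=g^*\ot f^*$, and two applications of \eqref{rot} show that
$f^*=\rho^2(f)$ for $f\in E_2$. In particular $c_i^*=c_{n-i}$ in $E_n$.

\section{Generators for $\End(X^{\ot n})$}\label{ident}

\subsection{Preliminaries}
The generators $\sigma_i$ of $B_{2n}$ act on $\Hom(\one,X^{\ot2n})$ by the
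morphisms $c_i$. We transfer this action to $E_n$ by means of \eqref{hat}. For
$f\in E_n$, $a,b\in E_{n-1}$ and $1\le i<n$ we obtain
\begin{gather}
\sigma_i(f)=c_if,\qquad \sigma_{2n-i}(f)=fc_i,\label{outer}\\
\sigma_n(afb)=a\,\sigma_n(f)\,b,\qquad \sigma_n(e_{n-1})=c_{n-1}^{-1}.
\label{middle}
\end{gather}
Indeed, \eqref{outer} follows from $c_i^*=c_{n-i}$. The first formula in
\eqref{middle} holds because
\begin{equation}\label{bimod}
\widehat{afb}=(a\ot\id_2\ot b^*)\hat f .
\end{equation}
For the second, $\hat e_{n-1}$ is $\iota\ot\iota$ nested inside $\iota^{(n-2)}$,
so that $c_{n-1}c_n\hat e_{n-1}=\iota^{(n)}$ by \eqref{slide}.

\begin{lemma}\label{selfdual}
Every $X_\la$ is self-dual. Equivalently, $z_\la^*=z_\la$.
\end{lemma}

\begin{proof}
As $(X_\la\ot X)^*\cong X_\la^*\ot X$, duality is an automorphism of $\La$. By
Lemma \ref{young}(c) it is enough to show that $p^*=p$ for each minimal
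idempotent $p$ of $E_2$. The algebra $E_2$ is commutative, so $c_1$ and $c_3$
agree on $\Hom(\one,X^{\ot4})$ by \eqref{outer}. Therefore
\[
c_{X^{\ot2},X^{\ot2}}\,\hat p=c_2c_1c_3c_2\,\hat p=c_2c_1c_1c_2\,\hat p
=c_{X,X^{\ot2}}c_{X^{\ot2},X}\,\hat p ,
\]
where the last two morphisms act on the first three factors. The nonzero vector
$\hat p$ is fixed by $p\ot\id_2$ and by $\id_2\ot p^*$. By naturality, the left
side is fixed by $p^*\ot\id_2$ and the right side by $p\ot\id_2$. Hence
$pp^*\ne0$, and the minimal idempotents $p$ and $p^*$ are equal.
\end{proof}

Put $Y=X^{\ot(n-1)}$ and $Z=X^{\ot2}$, and let $\beta\in B_{2n}$ be the positive
braid which acts on $Y\ot Z\ot Y$ as $(c_{Z,Y}\ot1)c_{Y,Z\ot Y}$. It
interchanges the two copies of $Y$, so it conjugates $a\ot\id_2\ot b$ into
$b\ot\id_2\ot a$ for all $a,b\in E_{n-1}$. By \eqref{bimod} and Lemma
\ref{selfdual},
\begin{equation}\label{swap}
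\beta(uE_nv)=vE_nu\qquad\text{for all central idempotents $u,v$ of $E_{n-1}$.}
\end{equation}

\subsection{Irreducibility}
The next proposition is the main step of the paper.

\begin{proposition}\label{irred}
Let $|\nu|=n\ge2$. A subspace $U\subset V_\nu$ which is stable under $E_{n-1}$
and $c_{n-1}$ is equal to $0$ or $V_\nu$.
\end{proposition}

\begin{proof}
The summands $z_\la V_\nu$ in \eqref{decomp} are simple and pairwise
nonisomorphic over $E_{n-1}$. Hence $U=uV_\nu$, where $u$ is the sum of the
$z_\la$ over some of the predecessors of $\nu$. Let $v$ be the sum over the
other predecessors, so that $V_\nu=uV_\nu\oplus vV_\nu$. By Lemma
\ref{young}(a), each $V_\mu$ with $|\mu|=n$ and $\mu\neq\nu$ is annihilated by
$u$ or by $v$. So the stabilizer of $U$ is the algebra
\begin{equation}\label{stab}
R=\{f\in E_n\mid fU\subset U\}=\{f\in E_n\mid vfu\in I_n\}.
\end{equation}
It contains $E_{n-1}$ and all $c_i^{\pm1}$ with $i<n$.

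We claim that $R$ is invariant under $B_{2n}$. For $\sigma_i$ with $i\ne n$ this
is clear from \eqref{outer}. Next, $\sigma_n(I_n)\subset R$ by \eqref{basic} and
\eqref{middle}. Thus for $f\in R$ we get
\[
v\,\sigma_n(f)\,u=\sigma_n(vfu)\in\sigma_n(I_n)\subset R .
\]
By \eqref{stab}, an element $g$ lies in $R$ if and only if $vgu$ does. So
$\sigma_n(f)\in R$, which proves the claim.

Now $uE_nv\subset R$ because $vu=0$. By \eqref{swap}, also $vE_nu\subset R$,
which means that $vE_nu$ annihilates $V_\nu$. As $E_n$ acts on $V_\nu$ as the
full matrix algebra, $uV_\nu=0$ or $vV_\nu=0$.
\end{proof}

\begin{theorem}\label{generate}
\
\begin{enumerate}
\item For $n\ge3$ the algebra $E_n$ is generated by $E_{n-1}$, $c_{n-1}$ and
$e_{n-1}$.
\item If $[2,1]\in\La$, then $1,e,c$ is a basis of $E_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The subalgebra $A$ generated by the elements in (a) contains $I_n$, by
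\eqref{basic}. The $A$-modules $V_\nu$ with $|\nu|=n$ are simple by Proposition
\ref{irred}. They are pairwise nonisomorphic, already over $E_{n-1}$, by Lemma
\ref{young}(b). So $A$ maps onto $\bigoplus\End(V_\nu)=E_n/I_n$ by the density
theorem, and $A=E_n$.

In (b) we have $\dim E_2=3$. If $c$ were in $\spn\{1,e\}$, then $c_2$ would act
on $V_{[2,1]}$ as a scalar, since $e_2\in I_3$. The line $z_{[2]}V_{[2,1]}$ in
this two-dimensional space would contradict Proposition \ref{irred}.
\end{proof}

\section{Reconstruction from link invariants}\label{recon}

The arguments of this section are of a standard kind, cf.\ \cite{TuW,MPS}.

\subsection{Tangles}\label{tangles}
Let $\Ta$ be the category whose morphisms are linear combinations of unoriented
framed tangles. We use its presentation by generators and relations
\cite{FY,Tu} in the following form. Suppose that $\iota$ and $\pi$ satisfy
\eqref{zigzag} in some monoidal category, and that $s$ is an automorphism of
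$X^{\ot2}$ with
\begin{equation}\label{crossing}
s_1s_2s_1=s_2s_1s_2,\qquad\rho(s^{\pm1})=s^{\mp1},\qquad
s\iota=\alpha\iota,\qquad\pi s=\alpha\pi
\end{equation}
for a scalar $\alpha$. Then there is a monoidal functor $F_s$ on $\Ta$ which
sends the cup, the cap and the crossing to $\iota$, $\pi$ and $s$. A positive
curl contributes the factor $\alpha^{-1}$.

In $\Ca$ this applies to $s=c$. A functor $F_s:\Ta\to\Ca$ is full as soon as
$1,e,s$ span $E_2$. Indeed, its image then contains every $E_n$ by Theorem
\ref{generate}(a), and $\Hom(X^{\ot m},X^{\ot n})$ is either zero or obtained
from $E_{(m+n)/2}$ by bending strands. In particular, \emph{$F_c$ is full if
$[2,1]\in\La$.}

\begin{proposition}\label{compare}
Let $F:\Ta\to\Ca$ and $\tilde F:\Ta\to\tilde\Ca$ be functors as above, where
$\tilde\Ca$ is any monoidal category with $\End(\one)=\C$. Assume that $F$ is
full and that $F$ and $\tilde F$ agree on links.
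\begin{enumerate}
\item If $\tilde F(T)=0$, then $F(T)=0$.
\item If moreover $\tilde\Ca$ is of orthogonal or symplectic type and
$\tilde F$ is full, then $F(T)\mapsto\tilde F(T)$ extends to a monoidal
equivalence $\Ca\to\tilde\Ca$. It is braided if both functors come from the
braidings.
\end{enumerate}
\end{proposition}

\begin{proof}
After bending strands we may assume that $T$ has empty source. If $F(T)\ne0$,
it has a left inverse by semisimplicity, and this is of the form $F(T')$ by
fullness. Then $\tilde F(T'T)=F(T'T)=1$, so $\tilde F(T)\neq0$.

In (b), the two functors have the same kernel by (a). So they induce a monoidal
isomorphism between the full subcategories formed by the tensor powers of $X$
and of $\tilde X$. It extends to their completions under direct sums and
summands, which are $\Ca$ and $\tilde\Ca$. The last statement holds because the
braidings of tensor powers are images of tangles.
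\end{proof}

\subsection{Relations}\label{relations}
Assume for the rest of this section that $[2,1]\in\La$. By Theorem
\ref{generate}(b), $\rho$ is an involution. It acts on the line
$E_2/\spn\{1,e\}$ by a sign $\ve$. Put $\delta=\ve d$, and let $\gamma=1$ if
$\ve=1$ and $\gamma=i$ if $\ve=-1$. These numbers do not depend on the braiding.

\begin{lemma}\label{skein}
There are $q,r\in\C^\times$ such that $t=\gamma^{-1}c$ acts on $X_{[2]}$,
$X_{[1^2]}$ and $\one$ by $q$, $-q^{-1}$ and $r^{-1}$ respectively. Moreover,
\begin{gather}
t-t^{-1}=(q-q^{-1})(1-\ve e),\label{kauffman}\\
r-r^{-1}=(q-q^{-1})(\delta-1).\label{loop}
\end{gather}
\end{lemma}

\begin{proof}
The element $c-\ve c^{-1}=c-\ve\rho(c)$ lies in $\spn\{1,e\}$, and $\rho$
multiplies it by $-\ve$. So it is a multiple of $1-\ve e$, say
$t-t^{-1}=y(1-\ve e)$. The eigenvalues of $t$ on $X_{[2]}$ and $X_{[1^2]}$ are
distinct by Theorem \ref{generate}(b), and both solve $x-x^{-1}=y$. Hence they
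are of the form $q$ and $-q^{-1}$. Applying \eqref{kauffman} to $\iota$ gives
\eqref{loop}.
\end{proof}

We call $\gamma,q,r,\delta$ the \emph{parameters} of $\Ca$. The values of $F_c$
on links are determined by $\gamma$, $q-q^{-1}$, $r$ and $\delta$, by the usual
induction \cite{Ka}. Namely, \eqref{kauffman} switches a crossing at the cost of
diagrams with fewer crossings, suitable switches produce a framed unlink, and
the value of the latter is a monomial in $d$ and $(\gamma r^{-1})^{\pm1}$.

\subsection{Reparametrization}\label{repar}
The following operations, all taken from \cite{TW}, produce new categories of
orthogonal or symplectic type. They also make sense if $[2,1]\notin\La$.
\begin{enumerate}
\item We can reverse the braiding, and we can change its sign on pairs of odd
objects. This replaces $c$ by any of $\pm c^{\pm1}$, and $(q,r)$ by any of
$\pm(q,r)$, $\pm(q^{-1},r^{-1})$.
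\item We can transpose all labels. This replaces $(q,r)$ by $(-q^{-1},r)$.
\item We can \emph{twist} $\Ca$ by an abelian $3$-cocycle of $\Z/2$ \cite{JS}:
multiply the associativity constraint by $-1$ on triples of odd objects, and the
braiding by $i$ (or by $-i$) on pairs of odd objects. This replaces $c$ by $ic$
(or $-ic$) and $d$ by $-d$. So it passes from $\gamma=1$ to $\gamma=i$ (or back)
without changing $q$, $r$, $\delta$ or $\La$.
\end{enumerate}
The first two operations do not affect the underlying monoidal category.

\section{Restrictions for the parameters}\label{restr}

\subsection{Small examples}\label{small}
Let $x\in\C^\times$. We shall use the following braided categories.
\begin{enumerate}
\item $\Rep O(1)$, with $c=\pm1$ and $d=1$.
\item The Temperley--Lieb category with $d=-x^2-x^{-2}$ and $c=x+x^{-1}e$. Here
$c\iota=-x^{-3}\iota$.
\item $\Rep O(2)$, with $d=2$, braided by $v\ot w\mapsto x^{mn}w\ot v$ for
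vectors of $SO(2)$-weights $m$ and $n$. This map is equivariant because a
reflection negates both weights. The eigenvalues of $c$ on $X_{[2]}$,
$X_{[1^2]}$ and $\one$ are $x$, $-x^{-1}$ and $x^{-1}$.
\end{enumerate}
In each of them $c-c^{-1}=(x-x^{-1})(1-e)$. The dimension of $\End(X^{\ot3})$ is
$1$, $5$ and $10$ respectively.

\subsection{Admissible parameters}

\begin{defn}
A triple $(q,r,\delta)$ which satisfies \eqref{loop} is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\delta\notin\{0,\ 1,\ -q^2-q^{-2},\ 2\}$, and
\item[(A2)] $r=\pm q^n$ for some $n\in\Z$ whenever $q$ is a root of unity.
\end{itemize}
\end{defn}

For $q\ne\pm1$, condition (A1) says that
$r\notin\{\pm1,\pm q,\pm q^{-1},-q^3,q^{-3}\}$.

\begin{proposition}\label{admissible}
If $[2,1]\in\La$, the parameters of $\Ca$ are admissible.
\end{proposition}

\begin{proof}
After twisting we may assume $\gamma=1$. We know that $\delta\neq0$. If $\delta$
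equals $1$, $-q^2-q^{-2}$ or $2$, then \eqref{loop} gives $r=\pm1$, $r=-x^3$ or
$r=x$ respectively, with $x\in\{q,-q^{-1}\}$. So $\Ca$ has the same link
invariant as one of the small examples, and $\dim E_3\le10$ by Proposition
\ref{compare}(a). But $X$ and $X_{[2,1]}$ have multiplicities $3$ and $2$ in
$X^{\ot3}$, so $\dim E_3\ge13$. This proves (A1).

If $q=\pm1$, then (A2) follows from \eqref{loop}. Let $q\ne\pm1$. We use the
well-known relation between braid matrices and ribbon twists, see e.g.\
\cite{LR}. The full twist of $n$ ribbons is natural with respect to tangles. As
$F_c$ is full, it defines natural automorphisms $\theta_Y$ of the objects of
$\Ca$ with
\[
\theta_X=r,\qquad\theta_{Y\ot Z}=c_{Z,Y}c_{Y,Z}(\theta_Y\ot\theta_Z).
\]
Let $\theta_\la$ be the scalar belonging to $X_\la$. The space
$W(\kappa,\nu)=\Hom(X_\nu,X_\kappa\ot X\ot X)$ has a basis $(w_\la)$ indexed by
the common neighbors of $\kappa$ and $\nu$, where $w_\la$ factors through
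$X_\la\ot X$. On it $D=\theta_{X_\kappa\ot X}\ot1$ acts by
$Dw_\la=\theta_\la w_\la$, and $c$ acts through the last two factors. With
$L=c_{X,X_\kappa}c_{X_\kappa,X}\ot1$ we have $D=r\theta_\kappa L$ and
$\theta_\nu=r\,cLc\,D$ on this space. Hence
\begin{equation}\label{DcD}
DcD=\theta_\kappa\theta_\nu\,c^{-1}.
\end{equation}
If $\kappa\ne\nu$, then $e$ acts as zero and $c^{-1}=c-(q-q^{-1})$. In this case
\eqref{DcD} says that the matrix entries $c_{\la\mu}$ satisfy
\begin{equation}\label{entries}
\Big(1-\frac{\theta_\la\theta_\mu}{\theta_\kappa\theta_\nu}\Big)c_{\la\mu}=
\begin{cases}q-q^{-1}&\text{if }\la=\mu,\\0&\text{if }\la\ne\mu.\end{cases}
\end{equation}

We claim that for $k\ge1$, as long as the diagrams belong to $\La$,
\begin{equation}\label{twists}
\theta_{[k]}=rq^{2k-2}\,\theta_{[k-1]},\qquad
\theta_{[k,1]}=rq^{-2}\,\theta_{[k]} .
\end{equation}
The $c_i$ are conjugate, so all of them act on the line $V_{[k]}$ by $q$. This
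gives the first formula. The second is clear for $k=1$. For $k\ge2$, the space
$W([k-1],[k,1])$ has the basis $w_{[k]},w_{[k-1,1]}$. It embeds in $V_{[k,1]}$
so that $c$ becomes $c_k$ and $w_{[k]}$ spans $z_{[k]}V_{[k,1]}$. By Proposition
\ref{irred}, $w_{[k]}$ is not an eigenvector of $c$. So \eqref{entries} gives
$\theta_{[k-1]}\theta_{[k,1]}=\theta_{[k]}\theta_{[k-1,1]}$, and the claim
follows by induction. The case $\la=\mu=[k]$ of \eqref{entries} now reads
$(1-q^{2k})c_{\la\la}=q-q^{-1}$. Thus $q^{2k}\ne1$ whenever $k\ge2$ and
$[k,1]\in\La$.

Let $q$ be a root of unity. Then there is a largest $k$ with $[k,1]\in\La$. If
$[k+1]\in\La$, then $W([k+1],[k,1])$ is spanned by $w_{[k]}$, and \eqref{DcD}
and \eqref{twists} give $q^{\pm2}=r^2q^{2k-2}$. If $[k+1]\notin\La$, then
$W([k],[k])$ has the basis $w_{[k-1]},w_{[k,1]}$. On this space $e$ has rank
one, so the eigenvalues of $c$ are $r^{-1}$ and one of $q,-q^{-1}$. Taking
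determinants in \eqref{DcD}, we find
\[
r^{-2}q^{\pm2}=\Big(\frac{\theta_{[k]}^2}{\theta_{[k-1]}\theta_{[k,1]}}\Big)^2
=q^{4k}.
\]
In both cases $r^2$ is a power of $q^2$.
\end{proof}

\section{The classification}\label{class}

\subsection{Special cases}
We first dispose of the graphs which do not contain $[2,1]$. Up to
transposition, each of them falls under one of the cases below. Case (b) is
known from \cite{FK,KW}. The crossing $1-2p$ used in case (c) also appears in
Bigelow's treatment of the graph $D_\infty$ \cite{Bi}.

\begin{proposition}\label{special}
In each of the following cases, $\Ca$ is determined as a braided category by the
eigenvalues of $c$, and as a monoidal category by $d$. All the values listed
occur.
\begin{enumerate}
\item If $\La=\{\emptyset,[1]\}$, then $c^4=1$ and $d=c^2$.
\item If $[2]\in\La$ and $[1^2]\notin\La$, then $c=q+q^{-1}e$ and
$d=-q^2-q^{-2}$. Either $q^4$ has finite order $l\ge4$ and
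$\La=\{[k]\mid k\le l-2\}$, or $q^4$ is $1$ or not a root of unity and $\La$ is
the graph of $Sp(1)$.
\item If $[2],[1^2]\in\La$ and $[2,1],[1^3]\notin\La$, then $\Ca$ is one of the
categories in Section \ref{small}(c), or a twist of one. So $\La$ is the graph of
$O(2)$, and $d=\pm2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and (b), $E_2$ is spanned by $1$ and $e$, so $F_c$ is full. In (a), $c$
and $e=d$ are scalars, and $\rho(e)=1$, $\rho(c)=c^{-1}$ give $d^2=1$, $c^2=d$.
In (b), write $c=q+ye$. Then $c\rho(c)=1$ gives $y=q^{-1}$ and $d=-q^2-q^{-2}$.
In both cases the eigenvalues determine the link invariant and hence $\Ca$, by
Proposition \ref{compare}, and $d$ determines $c$ up to $\pm c^{\pm1}$. The
examples for (a) are $\Rep O(1)$ and its twists. For $d\ne0$, the
Temperley--Lieb category modulo negligible morphisms is semisimple and satisfies
\eqref{rule}. Its labels are the $[k]$ with $k\le l-2$ if $q^4$ has finite order
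$l\ge3$, and all $[k]$ otherwise \cite{GW}. Comparison with these categories
completes (b).

(c) Let $G=X_{[1^2]}$ and $p=z_{[1^2]}$. As $G\ot X\cong X$, the object $G\ot G$
is simple, so $G\ot G\cong\one$ by Lemma \ref{selfdual}. Factoring $p$ through
$G$, we can write $\rho(p)=(\phi\ot1)(1\ot\psi)$ with $\phi:X\ot G\to X$ and
$\psi:X\to G\ot X$. Then $\rho(p)^2$ has the same form, with $G\ot G$ in place
of $G$, so it is a scalar. Thus the three eigenvalues of $\rho(p)$ agree up to
sign. Those on $G$ and $X_{[2]}$ are different, as $\rho(p)\notin\spn\{1,e\}$.
Therefore
\[
\rho(p)=y(2p-1+he),\qquad y\neq0,\quad h\in\{0,2/d\}.
\]
Comparing the coefficients of $p$ and $1$ in $\rho^2(p)=p^*=p$ gives $4y^2=1$ and
$h=2y$. Hence $d=\pm2$. After twisting we may assume $d=2$, so that $h=1$ and
$y=1/2$.

Now $s=1-2p$ satisfies $\rho(s)=s=s^{-1}$, $s\iota=\iota$ and $\pi s=\pi$. By
Frobenius reciprocity, $\Hom(X,X^{\ot3})$ has the basis
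\[
1\ot\iota,\qquad\iota\ot1,\qquad s_1(1\ot\iota)=s_2(\iota\ot1),
\]
on which $s_1$ and $s_2$ act as two transpositions. The only other possible
simple $E_3$-module is the line $V_{[3]}$. There $s_1$ and $s_2$ agree, being
conjugate under $c_1c_2$. So \eqref{crossing} holds. The functor $F_s$ is full
and has the value $2^m$ on a link with $m$ components. All this applies to
$\Rep O(2)$ as well, so Proposition \ref{compare} gives a monoidal equivalence
$\Ca\cong\Rep O(2)$.

Finally, write $c=a+be+fs$ with scalars $a,b,f$. Evaluating $c\rho(c)=1$ on the
three summands of $X^{\ot2}$ gives
\[
(a+f)(b+f)=(a-f)(b-f)=(a+2b+f)(2a+b+f)=1 .
\]
The first two equations imply $f(a+b)=0$, and then the third implies $a+b=0$. So
the eigenvalues are $x,-x^{-1},x^{-1}$ with $x=a+f$. As a braiding is determined
by $c$, it is the one in Section \ref{small}(c).
\end{proof}

For $x=\pm i$ in case (c) we have $c\in\spn\{1,e\}$. So the hypothesis of
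Theorem \ref{generate}(b) cannot be dropped.

\subsection{Existence}
We attach a labeling graph $\La(q,r,\delta)$ to each admissible triple. For
$q\ne\pm1$ it is defined as follows.
\begin{itemize}
\item If $r=\pm q^{N-1}$ for some $N\ge1$, take the least such $N$. Impose
$\la_1'\le N/2-1$ if $N$ is even and the sign is minus, and
$\la_1'+\la_2'\le N$ otherwise.
\item If $r=\pm q^{1-M}$ for some $M\ge1$, take the least such $M$. Impose
$\la_1\le M/2-1$ if $M$ is even and the sign is plus, and $\la_1+\la_2\le M$
otherwise.
\item If two orthogonal conditions have been imposed, add the vertex $\omega$.
\end{itemize}
For $q=r=\pm1$, impose $\la_1'+\la_2'\le\delta$ if $\delta$ is a positive
integer, $\la_1\le-\delta/2$ if it is a negative even integer,
$\la_1+\la_2\le2-\delta$ if it is a negative odd integer, and nothing if
$\delta\notin\Z$. For $q=-r=\pm1$, transpose these conditions. By (A1), the graph
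always contains $[2,1]$.

We quote the following result, on which \cite{TW} also relies.

\begin{theorem}[Wenzl, Turaev--Wenzl]\label{exist}
Let $(q,r,\delta)$ be admissible. Impose on $\Ta$ the relations
\[
c-c^{-1}=(q-q^{-1})(1-e),\qquad c\iota=r^{-1}\iota,\qquad\pi\iota=\delta ,
\]
divide by the negligible morphisms, and adjoin direct sums and summands. The
result is a category of orthogonal or symplectic type with labeling graph
$\La(q,r,\delta)$ and parameters $1,q,r,\delta$.
\end{theorem}

For $q\ne\pm1$, the endomorphism algebras and their branching rules are in
\cite[Corollary 5.6 and Theorem 6.4]{W2}, and the categories are constructed in
\cite[Theorem 8.6]{TuW}; see also \cite{BB} for roots of unity. For $q=r=1$ this
is the Brauer category, see \cite[Corollaries 3.3 and 3.5]{W1} and
\cite[Section 9]{De}. The other signs of $q=\pm1$, $r=\pm1$ are obtained from it
by Section \ref{repar}.

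\subsection{Uniqueness}

\begin{theorem}\label{unique}
Let $\Ca$ and $\tilde\Ca$ be of orthogonal or symplectic type, and assume that
both labeling graphs contain $[2,1]$.
\begin{enumerate}
\item If their parameters agree, they have the same labeling graph and are
equivalent as braided categories.
\item They are equivalent as monoidal categories if and only if
$\tilde\gamma=\gamma$, $\tilde\delta=\delta$, and $(\tilde q,\tilde r)$ arises
from $(q,r)$ by the operations (a) and (b) of Section \ref{repar}.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), the functors $F_c$ and $F_{\tilde c}$ are full and agree on links, by
Sections \ref{tangles} and \ref{relations}. Proposition \ref{compare} gives a
braided equivalence. It preserves the eigenvalues of $c$, hence the labels $[2]$
and $[1^2]$, hence all labels by Lemma \ref{young}(c). This also proves that the
conditions in (b) are sufficient.

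Conversely, a monoidal equivalence preserves $\gamma$ and $\delta$. After a
transposition, if necessary, it preserves the labels. We use the same invariant
as \cite[Theorem 9.3]{TW}. Let $p=z_{[2]}$. On $V_{[2,1]}$, the idempotents $p_1$
and $p_2$ have rank one, and $t_i=(q+q^{-1})p_i-q^{-1}$. They are different by
Proposition \ref{irred}. If $\tau$ is the trace of $p_1p_2$ on this space, then
$p_1p_2p_1=\tau p_1$ and $p_2p_1p_2=\tau p_2$. As $q+q^{-1}\ne0$, the braid
relation reduces to $(q+q^{-1})^2\tau=1$. Since $\tau$ does not depend on the
braiding, $\tilde q\in\{\pm q^{\pm1}\}$. Changing the braiding, we may assume
$\tilde q=q$. Then \eqref{loop} gives $\tilde r\in\{r,-r^{-1}\}$. Finally,
$(q,-r^{-1})$ is obtained from $(-q^{-1},-r^{-1})$ by transposition.
\end{proof}

\subsection{Main Theorem}
The categories without $X_{[2,1]}$ were classified in Proposition \ref{special}.
All others are covered by the following theorem.

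\begin{theorem}[Tuba--Wenzl]
Let $\Ca$ be a category of orthogonal or symplectic type with $[2,1]\in\La$.
\begin{enumerate}
\item The eigenvalues of $c_{X,X}$ on $X_{[2]}$, $X_{[1^2]}$ and $\one$ are
$\gamma q$, $-\gamma q^{-1}$ and $\gamma r^{-1}$, with $\gamma\in\{1,i\}$. They
determine $\Ca$ as a braided category if $q\ne\pm1$, and they do so together
with $d(X)$ if $q=\pm1$. The underlying monoidal category corresponds to these
data modulo the symmetries in Theorem \ref{unique}(b).
\item For either value of $\gamma$, the triples $(q,r,\delta)$ which occur are
exactly the admissible ones, and $\La=\La(q,r,\delta)$. In particular, $\Ca$ is
\begin{itemize}
\item a fusion category if and only if $q\neq\pm1$ is a root of unity, and then
$r=\pm q^n$ for some $n\in\Z$;
\item of type $O(N)$ or $Sp(N)$ if and only if either $q$ is not a root of unity
and $r=\pm q^n$ for some $n\in\Z$, or $q=\pm1$ and $d(X)\in\Z$;
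\item of type $O(\infty)$ if and only if either $q$ is not a root of unity and
$r$ is not of the form $\pm q^n$, or $q=\pm1$ and $d(X)\notin\Z$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
The form of the eigenvalues is Lemma \ref{skein}. The product of the first two
is $-\gamma^2$, so they determine $\gamma$, $q$ and $r$. If $q\ne\pm1$ they also
determine $\delta$, by \eqref{loop}, and in any case $\delta=\gamma^2d(X)$. So
(a) follows from Theorem \ref{unique}.

The parameters are admissible by Proposition \ref{admissible}. Each admissible
triple is realized by the category of Theorem \ref{exist} and by its twist, both
with the graph $\La(q,r,\delta)$. By Theorem \ref{unique}(a), $\Ca$ is
equivalent to one of these and has the same graph. The three cases in (b) are
those in which this graph is defined by two conditions, by one, and by none.
\end{proof}

\emph{Remark.} The degenerate case in which $c_{X,X}$ has the eigenvalues $\pm i$
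appears here as $\gamma=i$, $q=\pm1$. The categories with $q=\pm1$ and
$d(X)\notin\Z$ are not mentioned in \cite[Theorem 9.4(b)]{TW}, but they are
among the examples in \cite[Proposition 9.2]{TW}.

\end{document}
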